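\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\inte}{int}

\newtheorem*{mainteo}{Main Theorem}
\newtheorem{teo}{Theorem}
\newtheorem{lema}{Lemma}
\theoremstyle{remark}
\newtheorem{obs}{Remark}

\title[Unstable loops and non existence of attractors]{Small unstable loops and non existence of attractors on the three torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Potrie. There is an open set of diffeomorphisms of $\TT^3$ which have a single quasi-attractor, whose other chain recurrence classes lie in periodic discs, and which $C^r$-generically have no attractors. The example is given by one formula and the proof uses only textbook facts. Sources are created from small loops in an unstable manifold, by one locally affine perturbation which works for all $r\geq 1$.
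\end{abstract}

\maketitle

\section{Introduction}

In 2009, Bonatti, Li and Yang (\cite{BLY}) found open sets of diffeomorphisms whose generic elements have no attractors, settling a question that goes back to Thom. In their examples a quasi-attractor is accumulated by infinitely many other chain recurrence classes. Soon afterwards Potrie (\cite{P1}, see also \cite{P2}) gave derived from Anosov examples for which one can say where all these other classes are. The purpose of this paper is to give an elementary proof of his result.

\begin{mainteo}
There is a non-empty open set $\cU\subset\Diff^1(\TT^3)$ with the following properties.
\begin{enumerate}
\item Each $g\in\cU$ has exactly one quasi-attractor $\Lambda_g$.
\item Each $g\in\cU$ preserves a foliation $\cF^{cs}_g$ by $C^1$ surfaces, and every chain recurrence class $\Gamma\neq\Lambda_g$ lies in the orbit of a periodic disc inside a leaf of $\cF^{cs}_g$.
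\item For each $1\leq r\leq\infty$ there is a $C^r$-residual subset $\cR$ of $\cU\cap\Diff^r(\TT^3)$ whose elements have no attractors and have infinitely many chain recurrence classes.
\end{enumerate}
\end{mainteo}

The discs are periodic in the same sense as those of \cite{P1}: some positive iterate maps the disc into its own interior. The other definitions are recalled where they are needed.

\subsection{Some comments on the proof and on earlier work}

The deep part of the known proofs is item (3). In \cite{P1,P2} it comes from the robust homoclinic tangencies of Bonatti and D\'{\i}az (\cite{BD}), which rest on blenders, followed by the unfolding theorem of Palis and Viana (\cite{PV}). For $r=1$ there is another argument, based on the $C^1$-generic results of \cite{BC,BDP}. In \cite{BLY} the robust tangencies come instead from a Plykin attractor, following Asaoka (\cite{As}). General $C^r$ mechanisms producing sources were announced by Gourmelon (\cite{Go}).

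We use none of these results. We choose the example so that, inside a center stable leaf, the two unstable branches of an area expanding saddle $q$ end at the same sink and thus form a loop. Arbitrarily small copies of this loop accumulate on a point of $W^s(q)$. However distorted a loop may be, it has tangents in every direction, so $W^u(q)$ is almost tangent to $W^s(q)$. A small affine map then closes an orbit passing near $q$ and makes its center stable trace vanish. Since area is expanded, that orbit is a source. No distortion estimate, smooth linearization or quadratic tangency is needed.

Item (2) also becomes shorter. The foliation consists of the level sets of an explicit series, so the persistence theory of normally hyperbolic foliations is not used. The study of unstable holonomies and pseudo-orbits in \cite{P1,P2} is replaced by a counting argument.

Several ideas are borrowed. The map is a variant of Carvalho's example (\cite{Car}), and the semiconjugacy is that of Franks (\cite{Fr}). Its level sets were studied under a cone condition by Das and Yorke (\cite{DY}). Localizing classes in periodic fibers of the semiconjugacy is the central idea of \cite{P1}, and one-point fibers are used to get uniqueness of the quasi-attractor in \cite{P3}. The nested paths in Lemma \ref{paths} are the argument of Ma\~n\'e and of Bonatti and Viana (\cite{M1,BV}), also used in \cite{P1}. Accumulating sources on an area expanding saddle of the quasi-attractor is the strategy of \cite{BLY}, and the Baire argument is Newhouse's (\cite{N}). Exploiting a small angle to change the eigenvalues of a periodic orbit goes back to Ma\~n\'e (\cite{M2}, see also \cite{BDP}).

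The Main Theorem is an existence statement, and our open set is not claimed to be the one in \cite{P1}. We do not discuss the further results of that paper, such as those on SRB measures.

\subsection{Organization of the paper}
Section \ref{construction} defines $\cU$ and the foliation, and proves (1). Section \ref{noattractors} proves (3). Section \ref{localization}, which is independent of section \ref{noattractors}, proves (2).

\section{The example and its quasi-attractor}\label{construction}

The matrix
\[
\begin{pmatrix}1&1&0\\0&0&1\\1&0&0\end{pmatrix}\in SL(3,\ZZ)
\]
has one eigenvalue larger than $1$ and two non-real eigenvalues of modulus less than $1$. Let $A$ be a large power of it. In suitable linear coordinates $\RR^3=\CC\times\RR$ we have
\[
A(z,t)=(\alpha z,\mu t),\qquad |\alpha|\leq 1/10,\quad \mu\geq 10 .
\]
We use the Euclidean norm of these coordinates, and write $x=(x^s,x^u)$ for the horizontal and vertical parts of a point or vector. As for any hyperbolic toral automorphism, the unstable line $\{0\}\times\RR$ projects to a dense subset of $\TT^3$, and a dense set of points have $\omega$-limit set equal to $\TT^3$.

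Write $\alpha=e^a$. Choose a smooth function $b:\RR^3\to[0,1]$, equal to $1$ on $\{|x|\leq2\}$ and supported in some ball $\{|x|<R\}$, such that $|a|\,|x|\,\|Db(x)\|\leq1/3$. A slowly decreasing function of $\log|x|$ will do. For $x=(z,t)$ put
\begin{equation}\label{formula}
\begin{gathered}
f(x)=\big(e^{\varphi(x)}z,\ \mu t\big),\\
\varphi(x)=(1-b(x))\,a+\eps\,b(x)\big(1-|z|^2+3i\operatorname{Im}z\big).
\end{gathered}
\end{equation}
We fix $0<\eps<1/6$ so small that $|e^{\varphi}|\leq2$ and $|x|\,\|D\varphi(x)\|\leq1/2$ everywhere. The derivative
\begin{equation}\label{derivative}
Df(x)v=\big(e^{\varphi(x)}(v^s+z\,D\varphi(x)v),\ \mu v^u\big)
\end{equation}
is then invertible. Since $f=A$ outside a compact set, $f$ is a proper local diffeomorphism of $\RR^3$, hence a diffeomorphism. The map $A^{-1}f$ is supported in $\{|x|<R\}$ and moves points horizontally.

Rescaling the coordinates does not change the expression of $A$. So we may assume that $\TT^3=\RR^3/G$, where distinct points of the lattice $G$ are at least $100R$ apart. We repeat $A^{-1}f$ around each point of $G$. This turns $f$ into the lift of a diffeomorphism of $\TT^3$, still given by \eqref{formula} for $|x|\leq R$. We use the same letters for maps and sets in $\TT^3$ and for their lifts.

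Let $B_\rho$ be the open $\rho$-neighborhood of $G$, and let $\cC$ be the convex cone $\{v\neq0:|v^s|\leq v^u\}$. Every $g$ which is $C^1$-close to $f$ satisfies:
\begin{itemize}
\item[(a)] $g-A$ is $G$-periodic and $|g-A|<R/4$.
\item[(b)] If $v\in\cC$, then $Dg\,v\in\inte\cC$ and $(Dg\,v)^u>2v^u$.
\item[(c)] $\|Dg-A\|<1/10$ outside $B_R$.
\end{itemize}
Indeed, these conditions are open. They hold for $f$ because $|f-A|\leq2R|\alpha|$, because \eqref{derivative} gives $|(Df\,v)^s|\leq4v^u$ on $\cC$, and because $f=A$ outside $B_R$.

We recall what the cone criterion and the strong unstable manifold theorem give under (b) (see \cite[Appendix B]{BDV}). There is a $Dg$-invariant splitting $E^{cs}\oplus E^u$, continuous in the point and in $g$. The line $E^u$ is spanned by a vector of $\cC$. The plane $E^{cs}$ consists of the vectors whose forward iterates never lie in $\pm\cC$. The bundle $E^u$ is tangent to a continuous foliation $\cF^u$, and points in the same leaf of $\cF^u$ are backward asymptotic.

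\begin{lema}\label{semiconjugacy}
There is a continuous map $h=(h^s,h^u):\RR^3\to\RR^3$ such that $h\circ g=A\circ h$, $h-\id$ is $G$-periodic and $|h-\id|<R$. The sets $L_\tau=\{h^u=\tau\}$ are graphs of $1$-Lipschitz $C^1$ functions $\CC\to\RR$ and are tangent to $E^{cs}$. They project to a $g$-invariant foliation $\cF^{cs}_g$ of $\TT^3$. In $\RR^3$, each leaf of $\cF^u$ meets each $L_\tau$ exactly once.
\end{lema}

\begin{proof}
With $\xi=g-A$, the first assertion is checked directly on the formulas
\[
h^s(x)=x^s-\sum_{n\geq1}\alpha^{n-1}\xi^s(g^{-n}x),\qquad
h^u(x)=x^u+\sum_{n\geq0}\mu^{-n-1}\xi^u(g^nx).
\]

Suppose that $x'-x\in\cC$. Integrating (b) along segments, we get $g^nx'-g^nx\in\cC$ and $(g^nx'-g^nx)^u\to+\infty$. This last quantity differs from $\mu^n(h^u(x')-h^u(x))$ by at most $2R$, so $h^u(x')>h^u(x)$.

Thus $h^u$ increases strictly from $-\infty$ to $+\infty$ along vertical lines and along leaves of $\cF^u$, and no chord of $L_\tau$ lies in $\pm\cC$. In particular $L_\tau$ is a $1$-Lipschitz graph. The map $x\mapsto(x^s,h^u(x))$ is a proper continuous bijection, hence a homeomorphism, so the $L_\tau$ form a foliation. Both $g$ and the translations by $G$ permute its leaves.

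Finally, let $v$ be a limit of normalized chords of $L_\tau$ from $x$ to points tending to $x$. Each $Dg^nv$ is proportional to such a limit for the leaf of $g^nx$, so it is not in $\pm\inte\cC$. By (b), $v\in E^{cs}(x)$. So the graph is differentiable with tangent plane $E^{cs}$, which is continuous.
\end{proof}

For $f$ we have $L_0=\CC\times\{0\}$. Near the unit circle of this plane, $f$ is given in polar coordinates by
\[
(\rho,\theta)\mapsto\big(\rho\,e^{\eps(1-\rho^2)},\ \theta+3\eps\rho\sin\theta\big).
\]
The circle is invariant. The point $q=1$ is a saddle with Jacobian $(1-2\eps)(1+3\eps)>1$. Its unstable branches are the two half circles, and both end at the sink $p=-1$. Its stable curve crosses the circle. Since $|f(z)|<|z|$ for $1<|z|\leq R$, backward iteration shows that this curve reaches $\{|z|>R\}$.

As $g\to f$, we have $h^u(x)\to x^u$ uniformly and $E^{cs}$ tends to the horizontal plane. Hence $g|_{L_0}$, read in the coordinate $z$, tends to $f|_{\CC\times\{0\}}$ in the $C^1$ topology. We can therefore choose a $C^1$-open neighborhood $\cU$ of $f$ whose elements satisfy (a), (b), (c) and:
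\begin{itemize}
\item[(d)] $g|_{L_0}$ has a hyperbolic fixed saddle $q_g$, continuous in $g$, with Jacobian larger than $1$. Its stable curve contains a point $x$ with $|x^s|>R$.
\item[(e)] Both unstable branches of $q_g$ in $L_0$ lie in the basin of a fixed sink $p_g$ of $g|_{L_0}$.
\end{itemize}
Condition (e) persists because it only has to be checked on a compact fundamental domain of each branch.

This is the open set of the Main Theorem. In what follows $g\in\cU$. Define
\[
K=\{y: A^{-n}y\notin B_{2R}\text{ for all }n\geq0\},\qquad X=h^{-1}(K).
\]

\begin{lema}\label{paths}
\begin{enumerate}
\item If $x\in X$, then $h^{-1}(h(x))=\{x\}$.
\item If $h^s$ is not constant along a path $\gamma$ in $\RR^3$, then some backward iterate of $\gamma$ meets $X$. In particular $X\neq\emptyset$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) Let $h(x')=h(x)=y\in K$ and $v_n=g^{-n}x'-g^{-n}x$. The points $g^{-n}x$ and $g^{-n}x'$ are in the same leaf, so $|v_n^u|\leq|v_n^s|$. They also lie in the ball of radius $R$ around $A^{-n}y$, which misses $B_R$. Hence (c) gives $|v_{n-1}^s|\leq|v_n^s|/2$. As $|v_n|<2R$ for all $n$, we get $v_0=0$.

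(2) Call a path \emph{wide} if its vertical coordinate varies by at most $R$ and the horizontal coordinates of its ends differ by at least $10R$. We claim that a wide path $\sigma$ has a subpath which misses $B_{2R}$ and whose image by $A^{-1}$ is wide.

Put $\rho(y)=|y^s-\sigma(0)^s|$, and stop $\sigma$ when $\rho$ first reaches $10R$. The path now has diameter at most $21R$, so it meets at most one ball of $B_{2R}$. On that ball $\rho$ varies by at most $4R$. So the ball misses either the piece of $\sigma$ up to the first time that $\rho=R$, or the piece from the last time that $\rho=9R$. Both pieces have wide images by $A^{-1}$, and the claim follows.

By hypothesis, for some $m\geq0$ the path $A^{-m}h(\gamma)=h(g^{-m}\gamma)$ has a wide subpath. Applying the claim repeatedly, we find nested compact subpaths $\sigma_0\supset\sigma_1\supset\cdots$ of it such that $A^{-n}\sigma_n$ misses $B_{2R}$. A common point of the $\sigma_n$ belongs to $K$.
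\end{proof}

A \emph{$\delta$-pseudo-orbit} is a sequence $x_0,\dots,x_k$, $k\geq1$, with $d(gx_i,x_{i+1})<\delta$. Write $x\dashv y$ if for every $\delta>0$ there is one from $x$ to $y$. When $x\dashv x$, the \emph{chain recurrence class} of $x$ is $\{y:x\dashv y\dashv x\}$. Each class is compact, invariant and \emph{chain transitive}: any two of its points are joined by arbitrarily fine pseudo-orbits inside the class (see \cite{Co,Rob}). A \emph{quasi-attractor} is a class which is the intersection of a decreasing sequence of open sets $U_n$ with $g(\overline{U_n})\subset U_n$.

\begin{lema}\label{unique}
The diffeomorphism $g$ has exactly one quasi-attractor $\Lambda_g$, and $X\subset\Lambda_g$.
\end{lema}

\begin{proof}
We first show that the points $x'$ with $X\subset\omega(x')$ are dense. If $O\subset\RR^3$ is open and non-empty, then $h^u(O)$ contains an open interval $I$. Take $y\in\CC\times I$ whose $\omega$-limit set under $A$ is $\TT^3$, and $x'\in O$ with $h^u(x')=y^u$. Then $h(x')$ is forward asymptotic to $y$, so $h(\omega(x'))=\TT^3$. By Lemma \ref{paths}(1), $\omega(x')$ contains $X$.

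Consequently, every non-empty open set $U$ with $g(\overline U)\subset U$ contains $X$. So every quasi-attractor contains $X$, and there is at most one.

For existence, fix $x\in X$. By the density just proved, $x'\dashv x$ for every $x'\in\TT^3$. Let $U_n$ be the set of endpoints of $\frac1n$-pseudo-orbits starting at $x$. These sets are open and decreasing, and $g(\overline{U_n})\subset U_n$. Their intersection $\{x':x\dashv x'\}$ is the class of $x$.
\end{proof}

\section{Unstable loops and generic non existence of attractors}\label{noattractors}

In dimension three, $q=q_g$ is a hyperbolic fixed point with a stable curve $W^s\subset L_0$ and an unstable surface $W^u$, which is a union of leaves of $\cF^u$. By the stable manifold theorem, a vector based at a point of $W^s$ (resp.\ $W^u$) is tangent to it if and only if its forward (resp.\ backward) iterates are bounded. Note that $h(q)=0$, the only fixed point of $A$ in $\RR^3$.

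We identify each plane $E^{cs}(x)$ with $\CC=\RR^2$ by $v\mapsto v^s$, and each line $E^u(x)$ with $\RR$ by $v\mapsto v^u$. For $x\in W^s$ and $w\in W^u$ we then have real lines in $\CC$:
\[
\ell^s(x)=T_xW^s,\qquad \ell^u(w)=T_wW^u\cap E^{cs}(w).
\]

The next lemma is the reason for condition (e).

\begin{lema}\label{loops}
For every $\tau\in\RR$ and every real line $\ell$ through the origin of $\CC$, there is $w\in W^u$ with $h(w)=(0,\tau)$ and $\ell^u(w)=\ell$.
\end{lema}

\begin{proof}
We work in $\RR^3$. For $w\in W^u$ we have $h^s(w)=\alpha^nh^s(g^{-n}w)\to0$. So $h$ sends $W^u\cap L_\tau$ to $(0,\tau)$.

By (e), the loop $(W^u\cap L_0)\cup\{p_g\}$ is compact. Sliding it to $L_\tau$ along $\cF^u$, we get a compact set $S=(W^u\cap L_\tau)\cup\{p'\}$. Let $\lambda$ be a real linear form on $\CC$ with kernel $\ell$. The function $x\mapsto\lambda(x^s)$ attains its maximum or its minimum over $S$ at some $w\neq p'$. The surfaces $W^u$ and $L_\tau$ are transverse at $w$, so $S$ contains a $C^1$ arc through $w$ with tangent $\ell^u(w)$. Hence $\lambda$ vanishes on $\ell^u(w)$.
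\end{proof}

We return to $\TT^3$. To make perturbations that are $C^r$-small, we need almost tangent orbits which do not come back to a ball of fixed size.

\begin{lema}\label{almost}
There are a point $x\in W^s\cap X$, a closed ball $V$ centered at $x$, and points $w_k\in W^u$ such that $w_k\to x$ and $\ell^u(w_k)=\ell^s(x)$, and such that $V$ contains none of the points $q$, $g^jx$, $g^{-j}w_k$ \textup{(}$j,k\geq1$\textup{)}.
\end{lema}

\begin{proof}
By (d) and the bound $|h-\id|<R$, the function $h^s$ is not constant on $W^s$. Lemma \ref{paths}(2) gives $x\in W^s\cap X$. Let $y=h(x)\in K$ and let $Y\subset K$ be the closure of $\{A^{-j}y:j\geq1\}$. If $y$ were in $Y$, then $A(Y)=Y\cup\{y\}=Y$ would contain $\lim A^ny=0$, which is not in $K$. So $\eta=d(y,Y)/2$ is positive.

Let $J$ be a compact segment of the unstable line of $A$, centered at $0$ and long enough to meet every horizontal disc of radius $\eta$ in $\TT^3$. Points of $J$ tend to $0$ in the past, so $y\notin J$. Thus $y$ is not in the compact set
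\[
Z=J\cup\{y':d(y',Y)\leq\eta\}.
\]
Choose horizontal vectors $e_k$ with $|e_k|\leq\eta$ and $A^{-k}y+e_k\in J$, and put $y_k=y+A^ke_k$. These points lie on the unstable line of $0$ and converge to $y$. The point $A^{-j}y_k$ is within $\eta$ of $Y$ for $1\leq j\leq k$, and is in $J$ for $j\geq k$. So it is in $Z$ for all $j\geq1$.

Lemma \ref{loops} gives $w_k\in W^u$ with $h(w_k)=y_k$ and $\ell^u(w_k)=\ell^s(x)$. Since $h^{-1}(y)=\{x\}$, we have $w_k\to x$. The compact set $h^{-1}(Z)\cup\{q\}\cup\{g^jx:j\geq1\}$ contains all the points listed in the statement, and it does not contain $x$. Any small ball $V$ centered at $x$ misses it.
\end{proof}

The following lemma describes the orbits that go from $x$ to $w_k$ passing near $q$.

\begin{lema}\label{passage}
Fix $k$ and write $w=w_k$. For all large $n$ there are points $x_n$ and real linear maps $T_n$ of $\CC$ such that:
\begin{enumerate}
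\item $x_n\to x$ and $g^nx_n\to w$. The points $g^jx_n$, $0<j<n$, lie outside $V$, and their least distance to $q$ tends to $0$.
\item $T_n\to\id$, and both eigenvalues of $T_nM_n$ have modulus larger than $1$, where $M_n=Dg^n|_{E^{cs}(x_n)}$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $\|\cdot\|$ be the maximum norm on $\CC$ in a basis of eigenvectors of $Dg|_{E^{cs}(q)}$. For some $c>1$, the inequalities
\begin{equation}\label{saddle}
|\det Dg|_{E^{cs}}|>c,\qquad \|v\|<\max\{\|Dg\,v\|,\|Dg^{-1}v\|\}\quad(0\neq v\in E^{cs})
\end{equation}
hold at $q$, by (d). So they hold on a neighborhood $N$ of $q$ disjoint from $V$.

(1) By the Hartman--Grobman theorem, we may take $N$ to be a product of balls in a topological chart where $g$ is the product of a linear contraction $Q_s$ and a linear expansion $Q_u$. Fix $m\geq1$ such that $g^mx=(\zeta_s,0)$ and $g^{-m}w=(0,\zeta_u)$ in this chart. For $n\geq2m$ define $x_n$ by
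\[
g^mx_n=\big(\zeta_s,\ Q_u^{-(n-2m)}\zeta_u\big).
\]
Then $g^jx_n\in N$ for $m\leq j\leq n-m$, and the middle iterate tends to $q$. For $0\leq j\leq m$ we have $g^jx_n\to g^jx$ and $g^{n-j}x_n\to g^{-j}w$. Together with Lemma \ref{almost}, this proves (1).

(2) The first inequality in \eqref{saddle} gives $|\det M_n|\to\infty$. By the second, for $0\neq v\in E^{cs}(x_n)$ the largest of the numbers $\|Dg^jv\|$, $0\leq j\leq n$, occurs for $j<m$ or for $j>n-m$. So there is a constant $C$, independent of $n$ and $v$, with
\[
\|Dg^jv\|\leq C\max\{\|v\|,\|M_nv\|\}\qquad(0\leq j\leq n).
\]
Suppose that pairs $(v_n,M_nv_n)$ converge to $(v,v')$ along a subsequence. By this bound, $v\in E^{cs}(x)$ has bounded forward iterates and $v'\in E^{cs}(w)$ has bounded backward iterates. Hence both lie in the line $\ell=\ell^s(x)=\ell^u(w)$.

Fix a vector $e\notin\ell$ and apply this to the pairs $(e,M_ne)$, normalized to have norm one. Since $\RR e\cap\ell=\{0\}$, every limit has the form $(0,v')$ with $0\neq v'\in\ell$. So the lines $\RR M_ne$ converge to $\ell$. Using the pairs $(M_n^{-1}e,e)$, we see in the same way that the lines $\RR M_n^{-1}e$ converge to $\ell$.

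We can therefore choose linear maps $T_n\to\id$ which fix $e$ and send $\RR M_ne$ to $\RR M_n^{-1}e$. Then $T_nM_n$ exchanges the two distinct lines $\RR e$ and $\RR M_n^{-1}e$, so its trace is zero. Both of its eigenvalues have modulus $|\det T_nM_n|^{1/2}$, which tends to infinity.
\end{proof}

A \emph{source} is a periodic point all of whose eigenvalues have modulus larger than $1$. Its orbit is a chain recurrence class. An \emph{attractor} is a non-empty chain transitive (for instance, transitive) set of the form $\bigcap_{n\geq0}g^n(U)$, where $U$ is open and $g(\overline U)\subset U$. Fine enough pseudo-orbits cannot leave $g^n(U)$, so an attractor is a quasi-attractor.

\begin{teo}\label{sources}
Let $1\leq r\leq\infty$. For $g$ in a $C^r$-residual subset $\cR$ of $\cU\cap\Diff^r(\TT^3)$, the point $q_g$ is a limit of sources. Such a $g$ has infinitely many chain recurrence classes and no attractors.
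\end{teo}

\begin{proof}
Let $\cO_\delta$ be the set of $g\in\cU\cap\Diff^r(\TT^3)$ having a source at distance less than $\delta$ from $q_g$. This set is open. We show that it is dense, and then take $\cR=\bigcap_{i\geq1}\cO_{1/i}$.

Given $g$, take $x$, $V$ and $w_k$ from Lemma \ref{almost}, and regard $V$ as a ball in $\RR^3$. Fix a smooth function $\beta$ supported in $\inte V$ and equal to $1$ near $x$. If $P$ is an affine map close to the identity, then
\[
\psi_P=\id+\beta\cdot(P-\id)
\]
is a diffeomorphism of $\TT^3$ supported in $V$. Moreover, $\psi_P\to\id$ in the $C^\infty$ topology as $P\to\id$.

With the notation of Lemma \ref{passage}, let $P$ be the affine map which sends $g^nx_n$ to $x_n$ and has linear part
\[
T_n\oplus\id:\ E^{cs}(g^nx_n)\oplus E^u(g^nx_n)\longrightarrow E^{cs}(x_n)\oplus E^u(x_n).
\]
Take first $k$ and then $n$ large. Then $\beta=1$ near $g^nx_n$. Since the splitting is continuous at $x$, the map $P$ is as close to the identity as we wish. So $\tilde g=\psi_P\circ g$ is as $C^r$-close to $g$ as we wish.

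By Lemma \ref{passage}(1), the points $x_n,gx_n,\dots,g^{n-1}x_n$ form a periodic orbit of $\tilde g$, which passes within $\delta$ of $q_{\tilde g}$. The derivative $D\tilde g^n(x_n)$ acts as $T_nM_n$ on $E^{cs}(x_n)$, and multiplies $E^u(x_n)$ by more than $2^n$. So this orbit consists of sources, and $\tilde g\in\cO_\delta$.

Now let $g\in\cR$. Since $q_g$ is not a source, there are infinitely many orbits of sources, hence infinitely many classes. Since $W^s$ meets $X\subset\Lambda_g$, we have $q_g\in\Lambda_g$, and so $\Lambda_g$ contains no source. An attractor $\bigcap_{n\geq0}g^n(U)$ would equal $\Lambda_g$ by Lemma \ref{unique}. Then $U$ would contain a source, and by forward invariance its whole orbit. That orbit would lie in $\Lambda_g$, a contradiction.
\end{proof}

\section{Localization of the other chain recurrence classes}\label{localization}

It remains to prove item (2) of the Main Theorem. The foliation was obtained in Lemma \ref{semiconjugacy}.

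\begin{teo}\label{discs}
Let $g\in\cU$ and let $\Gamma\neq\Lambda_g$ be a chain recurrence class. Then $h(\Gamma)$ is a periodic orbit of $A$. If $k$ is its period, there is a closed disc $D$ in a leaf of $\cF^{cs}_g$ such that $g^k(D)\subset\inte D$ and $\Gamma\subset D\cup g(D)\cup\dots\cup g^{k-1}(D)$.
\end{teo}

\begin{proof}
Cover $\Gamma$ by finitely many small balls, say $m$ of them, disjoint from $\Lambda_g$. As $\Lambda_g$ is invariant and contains $X$, no iterate of these balls meets $X$. By Lemma \ref{paths}(2), $h^s$ is constant on a lift of each ball. So $h(\Gamma)$ is covered by $m$ vertical segments of finite length.

Since $h(\Gamma)=A^{-n}h(\Gamma)$ for every $n$, this set is covered by $m$ arbitrarily short segments. Hence it has at most $m$ points. It is also chain transitive, because $\Gamma$ is, so it is a single periodic orbit.

For $y\in\RR^3$ let
\[
D(y)=\{x\in L_{y^u}:|x^s-y^s|\leq R\}.
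\]
By Lemma \ref{semiconjugacy}, this is a closed disc of diameter less than $3R$ which contains $h^{-1}(y)$. It projects to an embedded disc in $\TT^3$ that depends only on the projection of $y$. For $x\in D(y)$, condition (a) gives
\[
|(gx)^s-\alpha y^s|\leq R/10+R/4<R,
\]
so $g(D(y))\subset\inte D(Ay)$. Take $y\in h(\Gamma)$ and $D=D(y)$. Then $g^k(D)\subset\inte D$, and $\Gamma$ is covered by the sets $h^{-1}(A^jy)=g^j(h^{-1}(y))\subset g^j(D)$, $0\leq j<k$.
\end{proof}

Lemmas \ref{semiconjugacy} and \ref{unique} and Theorems \ref{sources} and \ref{discs} together prove the Main Theorem.

\begin{obs}
As in \cite{P1}, it follows that $\Lambda_g$ attracts Lebesgue almost every point, for every $g\in\cU$. Indeed, $\omega(x)$ always lies in one class. If that class is not $\Lambda_g$, then $h(x)$ is in the stable plane of a periodic point of $A$. So $x$ belongs to one of countably many leaves of $\cF^{cs}_g$.
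\end{obs}

\end{document}
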